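\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}

\title{Finite-size effects in the Chinese Restaurant Process:\\
a uniform law, a single bump and its sharp onset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Chinese Restaurant Process with $T$ customers and $N$ tables has a power-law
distribution of table sizes. Its cutoff depends on the realization through
$N/T^\alpha$ and may carry an anomalous bump. These effects have been described
in the scaling limit, and we control them at every size. We give an explicit
formula for the distribution with relative error $O(1/[N+(T-k)^\alpha])$,
uniformly in the table size $k$ and in $N$ and $T$. We then prove that, for every
$0<\alpha<1$ and all finite $N$ and $T$, there is at most one bump. It is present
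exactly when $N$ does not exceed a critical number $N_c(T)=s_cT^\alpha+O(1)$, and
we determine $s_c$.
\end{abstract}

\maketitle

When a population is divided into classes whose sizes follow a power law with
exponent below two, the mean size is set by the cutoff, and finite-size effects
govern the system however large it is. The Chinese Restaurant Process (CRP)
\cite{Yor,Pitman} is the standard growth model of this kind. It has exponent
$1+\alpha$, and the number $N$ of classes formed by $T$ elements is not
self-averaging: $s=N/T^\alpha$ converges to a random limit.

Bassetti, Zarei, Cosentino Lagomarsino and Bianconi \cite{BZCB} studied the
distribution $F(k,N,T)$ of class sizes at fixed $N$. Their main finding is that
the power law is multiplied by a realization-dependent factor $q(k/T,s)$, which
for some $s$ produces a bump in the tail. They evaluated $q$ by a Gaussian
saddle-point approximation without an error estimate, and displayed the bump
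numerically at $\alpha=0.1$.

More is known in separate limits. At fixed $s$, the exact $q$ follows from
Pitman's local limit theorem and his description of stable Poisson--Kingman
partitions \cite{Pitman,PK}. Further limit laws in this regime are given in
Refs.~\cite{Stufler,Maller}, and a Berry--Esseen bound for $s$ in
Ref.~\cite{Dolera}. The limit $s\to0$ is the one-big-jump regime \cite{Doney}.
For $s\to\infty$, Peng and Zhou \cite{Peng} recently obtained the partition
function in the moderate and large deviation regimes. The closest work on the bump
is that of Evans, Majumdar and Zia \cite{EMZ}, who described the analogous
``pseudocondensate'' of mass transport models and computed the threshold of the
limiting profile for exponent $3/2$ (see also Ref.~\cite{Godreche}). To our
knowledge, no estimate covers all these regimes at once, and for general $\alpha$
the number of bumps has not been determined, even in the limit.

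In this Letter we settle both points. First, we prove a single formula for
$F(k,N,T)$, with a relative error bound that holds for all $k$, $N$ and $T$.
Second, we determine the shape of $F$ with no asymptotic approximation: it has at
most one bump, which moves monotonically with $N$ and disappears at a single
critical value. Finally, we locate this value to within a bounded number of
tables.

\vskip 0.2cm
{\it General considerations.} Fix $0<\alpha<1$ and $\theta>-\alpha$. When $T$
customers occupy $N$ tables, the next one joins a table of size $k$ with
probability $(k-\alpha)/(T+\theta)$ and opens a new table with probability
$(\alpha N+\theta)/(T+\theta)$. Given $N$, the table sizes listed in random order
have probability $\prod_i w_{k_i}/Z_{N,T}$ \cite{Pitman}, where
\be
w_k=\frac{\alpha\,\Gamma(k-\alpha)}{\Gamma(1-\alpha)\,k!},\qquad
G(z)=\sum_{k\ge1}w_kz^k=1-(1-z)^\alpha,\qquad Z_{N,T}=[z^T]\,G(z)^N .
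\ee
Here $[z^T]$ extracts a Taylor coefficient. For $2\le N<T$, a randomly chosen
table therefore has size $k$ with probability
\be
F(k,N,T)=w_k\,\frac{Z_{N-1,T-k}}{Z_{N,T}},\qquad 1\le k\le T-N+1 .
\label{F}
\ee
This does not depend on $\theta$.

We need the one-sided stable density $p$, with Laplace transform
$e^{-\lambda^\alpha}$, and the Mittag-Leffler density $g$ \cite{Pitman}:
\be
p(y)=\sum_{l\ge1}\frac{(-1)^l\,y^{-\alpha l-1}}{l!\,\Gamma(-\alpha l)},\qquad
g(s)=\frac{p(s^{-1/\alpha})}{\alpha\,s^{1+1/\alpha}} .
\label{pg}
\ee
The function $g$ is entire and is positive on $[0,\infty)$. The derivative $p'$
has exactly one zero $y_0$ on $(0,\infty)$, being positive before it and negative
after it \cite{Simon}. Below, $c$ and $C$ are positive constants that may change
from line to line. They, and the constants in $O(\cdot)$, depend only on $\alpha$
and on bounds that are explicitly held fixed.

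\vskip 0.2cm
{\it One finite-size law holds for all $N$ and $T$.} For $1\le N<T$, define the
saddle point $\rho\in(0,1)$ and the variance $V$ by
\be
\frac{\rho\,G'(\rho)}{G(\rho)}=\frac TN,\qquad
V=N(\rho\,\partial_\rho)^2\log G(\rho)
=T\Big[1-\frac TN+\frac{(1-\alpha)\rho}{1-\rho}\Big].
\label{saddle}
\ee
The solution is unique, because $\rho G'/G$ is the mean of the distribution
$P_k=w_k\rho^k/G(\rho)$ and increases from $1$ to $\infty$. With $s=N/T^\alpha$
and $\zeta=(\alpha^\alpha s)^{1/(1-\alpha)}$, set
\be
\mathcal Z_{N,T}=\frac{G(\rho)^N\rho^{-T}}{\sqrt{2\pi V}}\,A(s)\,B(T-N),
\label{calZ}
\ee
\be
A(s)=\alpha s\,g(s)\,e^{(1-\alpha)\zeta}\sqrt{\frac{2\pi(1-\alpha)}{\alpha\zeta}},
\qquad B(j)=\frac{\sqrt{2\pi j}\;j^je^{-j}}{j!},
\ee
and put $\mathcal Z_{N,N}=\alpha^N=Z_{N,N}$. Our first result is the following.

\medskip\noindent
{\bf (I)} {\it For all $1\le N\le T$,
\be
\Big|\log\frac{Z_{N,T}}{\mathcal Z_{N,T}}\Big|\le\frac{C}{N+T^\alpha}.
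\label{mainZ}
\ee
Consequently, for all $2\le N<T$ and $1\le k\le T-N+1$,
\be
F(k,N,T)=w_k\,\frac{\mathcal Z_{N-1,T-k}}{\mathcal Z_{N,T}}\,
\exp\Big[O\Big(\frac1{N+(T-k)^\alpha}\Big)\Big].
\label{mainF}
\ee}

\noindent
The error vanishes as soon as either $N$ or $T-k$ is large, with no relation
imposed between them. Equation~(\ref{mainZ}) also controls the joint law of any
number of tables, and the law of $N$ itself, which is $Z_{N,T}$ times explicit
Gamma functions \cite{Pitman}. Formulas of this uniform type are classical for the
ordinary Stirling numbers \cite{Temme}.

The fraction in Eq.~(\ref{calZ}) is the Gaussian saddle-point value. The factor
$A$ corrects it when there are few tables, and $B$ when nearly all customers sit
alone. Since $A(s)\propto s^{(1-2\alpha)/(2-2\alpha)}$ as $s\to0$, the Gaussian
value alone is wrong by an unbounded factor unless $\alpha=1/2$.

Both $Z$ and $\mathcal Z$ are positive, so it is enough to prove
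Eq.~(\ref{mainZ}) for large $T$. Write $\lambda=1-\rho$. For $\lambda\le1/4$,
Eq.~(\ref{saddle}) reads $T/N=\alpha\lambda^{\alpha-1}\rho/(1-\lambda^\alpha)$,
and $1\le\rho/(1-\lambda^\alpha)\le1+C\lambda^\alpha$. Hence
\be
\frac{N\lambda^\alpha}{\zeta}=1+O(\lambda^\alpha),\qquad
\frac{T\lambda}{\alpha\zeta}=1+O(\lambda^\alpha),\qquad
\frac{V\lambda}{(1-\alpha)T}=1+O(\lambda^\alpha),
\label{near}
\ee
and the first two ratios are at least $1$. We treat $\zeta\le1$ by a series
expansion, and $\zeta>1$ by comparing Fourier integrals.

\vskip 0.2cm
{\it Few tables.} Let $\nabla Z_{n,m}=Z_{n,m}-Z_{n,m-1}$. We claim that, for
$d=0,1$, large $m$ and bounded $\sigma=n/m^\alpha$,
\be
\nabla^dZ_{n,m}=n^{-(d+1)/\alpha}\,p^{(d)}(mn^{-1/\alpha})
+O(n\,m^{-1-d-2\alpha}).
\label{series}
\ee
To see this, put $b=\alpha l+d$ and expand $(1-z)^dG^n$ by the binomial theorem.
Together with Eq.~(\ref{pg}), this gives
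\be
\nabla^dZ_{n,m}=\sum_{l=1}^n(-1)^l\binom nl\frac{\Gamma(m-b)}{\Gamma(-b)\,m!},
\qquad
\frac{p^{(d)}(mn^{-1/\alpha})}{n^{(d+1)/\alpha}}
=\sum_{l\ge1}\frac{(-n)^l\,m^{-b-1}}{l!\,\Gamma(-b)} .
\ee
The $l$-th term of the first sum is that of the second multiplied by
\be
R_l=\frac{\Gamma(m-b)\,m^b}{\Gamma(m)}\prod_{i<l}\Big(1-\frac in\Big)
\quad(l\le n),\qquad R_l=0\quad(l>n).
\ee
For large $m$ we have $b\le m/2$ whenever $l\le n$. The bounds
$\log x-1/x\le\Gamma'(x)/\Gamma(x)\le\log x$ then place the logarithm of the
Gamma ratio between $0$ and $b(b+2)/m\le1+b/2$. Thus
$|R_l-1|\le l(l-1)/n+C^l/m$ for every $l$. Since
$|1/\Gamma(-b)|\le\Gamma(1+b)$, the two sums differ by at most
\be
m^{-1-d}\sum_{l\ge1}\frac{\sigma^l\,\Gamma(1+b)}{l!}
\Big[\frac{l(l-1)}n+\frac{C^l}m\Big]
\le C\,m^{-1-d}\Big[\frac{\sigma^2}n+\frac\sigma m\Big],
\ee
where the series converges because $\alpha<1$. This proves Eq.~(\ref{series}).
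In particular, for bounded $s$,
\be
Z_{N,T}=\frac{\alpha s\,g(s)}T\,[1+O(T^{-\alpha})].
\label{fewZ}
\ee

Now let $\zeta\le1$, so that $N\le\alpha^{-\alpha}T^\alpha$. Then $T/N$ is large,
Eq.~(\ref{near}) applies, and $\lambda\le C/T$. It follows that
$N\log G(\rho)-T\log\rho=-(1-\alpha)\zeta+O(T^{-\alpha})$ and
$V=(1-\alpha)T^2(\alpha\zeta)^{-1}[1+O(T^{-\alpha})]$. Stirling's formula gives
$B(T-N)=1+O(1/T)$. Hence $\mathcal Z_{N,T}$ also has the form (\ref{fewZ}), and
Eq.~(\ref{mainZ}) holds for $\zeta\le1$.

Inserting Eq.~(\ref{fewZ}) in Eq.~(\ref{F}) gives the scaling law of
Ref.~\cite{BZCB}, with the exact scaling function \cite{PK} and a rate. For bounded
$s$, and $x=k/T$ bounded away from $1$,
\be
F(k,N,T)=\Big(1-\frac1N\Big)w_k\,q(x,s)\,[1+O(T^{-\alpha})],\qquad
q(x,s)=\frac{g\big(s(1-x)^{-\alpha}\big)}{(1-x)^{1+\alpha}\,g(s)} .
\label{q}
\ee

\vskip 0.2cm
{\it Many tables.} Let $\zeta>1$. Then $N>T^\alpha$, and we need a relative error
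$O(1/N)$. Cauchy's formula on the circle $|z|=\rho$ gives
$Z_{N,T}=G(\rho)^N\rho^{-T}(2\pi V)^{-1/2}I$, where
\be
I=\sqrt{\frac V{2\pi}}\int_{-\pi}^{\pi}e^{N\Lambda(\phi)}\,d\phi,\qquad
\Lambda(\phi)=\log\frac{G(\rho e^{i\phi})}{G(\rho)}-i\phi\,\frac TN .
\ee
The logarithm is well defined, since $G(z)/z$ is continuous and has no zero on
the closed unit disk. We have $\Lambda(0)=\Lambda'(0)=0$ and $N\Lambda''(0)=-V$.
Moreover $\log x\le x-1$, and $P_1\ge\alpha$ because $G(\rho)\le\rho$. For real
$\phi$ this yields
\be
\RE\Lambda(\phi)\le-\frac12\sum_{k,l}P_kP_l\,[1-\cos(k-l)\phi]
\le-\alpha\sum_{k\ge2}P_k\,[1-\cos(k-1)\phi].
\label{tail}
\ee

An expansion of $I$ around a Gaussian would leave an error $O(1/\zeta)$, which is
too large. We use instead the following comparison. For $\xi\ge1$ and
$1\le U\le\infty$, define
\be
\mathcal I[f]=\sqrt{\frac{\xi\,|f''(0)|}{2\pi}}\int_{-U}^Ue^{\xi f(u)}\,du,
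\qquad \eta(u)=\min(u^2,|u|^\alpha).
\ee
Suppose that $f_0$ and $f_1$ are analytic within distance $c$ of $[-U,U]$, and
satisfy there $|f_i|\le C(1+|u|)^2$ and $|f_1-f_0|\le C\epsilon(1+|u|)^2$. Suppose
also that $f_i(0)=f_i'(0)=0$, and that $f_i(-u)=\overline{f_i(u)}$ and
$\RE f_i(u)\le-c\,\eta(u)$ on $[-U,U]$. Then
\be
\mathcal I[f_1]-\mathcal I[f_0]=O(\epsilon/\xi).
\label{compare}
\ee

To prove this, put $\delta=f_1-f_0$ and $f=f_0+\nu\delta$ with $0\le\nu\le1$. The
number $a=-f''(0)$ lies between $c$ and $C$, and
$\dot a=\partial_\nu a=O(\epsilon)$. Differentiating and integrating by parts, we
find
\be
\partial_\nu\mathcal I[f]=\sqrt{\frac{\xi a}{2\pi}}
\Big\{\xi\int_{-U}^UD\,e^{\xi f}du
+\frac{\dot a}{2a}\big[u\,e^{\xi f}\big]_{-U}^U\Big\},
\qquad D=\delta-\frac{\dot a}{2a}\,uf' .
\label{deriv}
\ee
The quadratic terms in $D$ cancel. By symmetry, the even Taylor coefficients of
$f$ and $D$ are real and the odd ones are imaginary. Cauchy's estimates therefore
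give $|\RE D|\le C\epsilon u^4$, $|\IM D|\le C\epsilon|u|^3$ and
$|\IM f|\le C|u|^3$ on $[-U,U]$. The integral in Eq.~(\ref{deriv}) is real, and
\be
|\RE(De^{\xi f})|\le C\epsilon\,(u^4+\xi u^6)\,e^{-c\xi\eta(u)},
\ee
so it is $O(\epsilon\xi^{-5/2})$. The boundary term is
$O(\epsilon Ue^{-c\xi U^\alpha})=O(\epsilon\xi^{-3/2})$, and it vanishes if
$U=\infty$. Integrating over $\nu$ proves Eq.~(\ref{compare}).

We first apply this estimate to the stable exponent
\be
f_0(u)=1-i\alpha u-(1-iu)^\alpha,\qquad
\RE f_0(u)=-\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty
\frac{1-\cos uy}{y^{1+\alpha}}\,e^{-y}\,dy .
\ee
Restricting the integral to $y\le\min(1,1/|u|)$ shows that $\RE f_0\le-c\eta$.
Inverting the Laplace transform $e^{-Nv^\alpha}$ at the point $T$, along the line
$v=\alpha\zeta(1-iu)/T$, gives
\be
\frac{\alpha s\,g(s)}T=\frac{\alpha\zeta}{2\pi T}\,e^{-(1-\alpha)\zeta}
\int_{-\infty}^{\infty}e^{\zeta f_0(u)}du .
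\ee
This says that $A(s)=\mathcal I[f_0]$ for $\xi=\zeta$ and $U=\infty$. Comparison
with $f_1=f_0''(0)u^2/2$, with $\epsilon=1$, gives $A=1+O(1/\zeta)$. Being
positive and continuous, $A$ is thus bounded below for $\zeta\ge1$.

Suppose now that $\lambda\le1/4$. Take $\xi=\zeta$, $U=\pi/\lambda$ and
$f_1(u)=N\Lambda(\lambda u)/\zeta$, so that $I=\mathcal I[f_1]$. For $u$ within
distance $1/4$ of $[-U,U]$, the point $z=\rho e^{i\lambda u}$ satisfies
$1/2\le|z|\le1-\lambda/2$. Hence $\omega=(1-z)/\lambda$ has real part at least
$1/2$, and
\be
|\omega|\le C(1+|u|),\qquad \omega=1-iu+O\big(\lambda(1+|u|)^2\big).
\ee
The derivative of $\omega^\alpha$ is bounded for $\RE\omega\ge1/2$. Also
$\log G(z)=-(1-z)^\alpha+O(|1-z|^{2\alpha})$, by Taylor expansion near $z=1$ and
by boundedness elsewhere. Therefore
\be
\log G(z)=-\lambda^\alpha(1-iu)^\alpha+O\big(\lambda^{2\alpha}(1+|u|)^2\big),
\ee
and Eq.~(\ref{near}) gives $f_1-f_0=O(\lambda^\alpha(1+|u|)^2)$.

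To bound $\RE f_1$, keep in Eq.~(\ref{tail}) the terms with
$k-1\le\kappa=\min(\pi/|\phi|,1/\lambda)$. For these $P_k\ge ck^{-1-\alpha}$ and
$1-\cos(k-1)\phi\ge ck^2\phi^2$. Thus
$\RE\Lambda\le-c\phi^2\kappa^{2-\alpha}\le-c\lambda^\alpha\eta(u)$, that is,
$\RE f_1\le-c\eta$. So Eq.~(\ref{compare}) applies with $\epsilon=\lambda^\alpha$.
Extending the integral of $e^{\zeta f_0}$ to the whole line costs at most
$C\sqrt\zeta\int_U^\infty e^{-c\zeta u^\alpha}du=O(\lambda^\alpha/\zeta)$. We
conclude that
\be
I=A(s)+O(\lambda^\alpha/\zeta)=A(s)\,[1+O(1/N)].
\ee
Here $T-N\ge cT$, so $B(T-N)=1+O(1/T)$ and Eq.~(\ref{mainZ}) follows.

It remains to treat $\lambda>1/4$. Then $N\ge cT$, so $\zeta\ge cN$ and
$A=1+O(1/N)$. Put $j=T-N$ and
$\ell(z)=\log[G(z)/\alpha z]=(1-\alpha)z/2+O(z^2)$. We have
\be
\Lambda(\phi)=\ell(\rho e^{i\phi})-\ell(\rho)-i\phi\rho\,\ell'(\rho),\qquad
\frac jN=\rho\,\ell'(\rho)=\sum_k(k-1)P_k\ge P_2\ge c\rho .
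\ee
For $\phi$ within distance $1/8$ of $[-\pi,\pi]$, the point $\rho e^{i\phi}$ stays
in a fixed compact subset of the unit disk. There $f_1=N\Lambda/j$ differs by
$O(\rho)$ from the Poisson exponent $f_0=e^{i\phi}-1-i\phi$. The term $k=2$ of
Eq.~(\ref{tail}) gives $\RE f_1\le-c\phi^2$. With $\xi=j$ and $U=\pi$, we have
$\mathcal I[f_1]=I$ and $\mathcal I[f_0]=B(j)\ge c$. Equation~(\ref{compare}) then
gives $I=B(j)+O(\rho/j)=B(j)[1+O(1/N)]$. This completes the proof of (I).

\vskip 0.2cm
{\it The distribution never has more than one bump.} A small relative error does
not exclude additional shallow maxima, so the shape of $F$ requires a different
argument. We call $k$ a {\it rise} if $F(k+1,N,T)>F(k,N,T)$. A {\it bump} is a
maximal run of consecutive rises, and its {\it peak} is one more than its last
rise. Our second result holds exactly at every size.

\medskip\noindent
{\bf (II)} {\it For every $0<\alpha<1$ and all $2\le N<T$, the distribution
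$F(k,N,T)$ has at most one bump. There is an integer $N_c(T)$, nondecreasing in
$T$, such that the bump is present if and only if $N\le N_c(T)$. In this range its
peak is strictly decreasing in $N$.}
\medskip

Put $n=N-1$, $m=T-k$ and $X_m=Z_{n,m}$. Since $w_{k+1}/w_k=(k-\alpha)/(k+1)$, the
size $k$ is a rise exactly when $h_m<0$, where
\be
h_m=(T-m+1)X_m-(T-m-\alpha)X_{m-1}=(T-m)(X_m-X_{m-1})+X_m+\alpha X_{m-1}.
\label{h}
\ee
We define $h_m$ by this formula for all $m\ge0$ and show that it changes sign at
most twice. The method is to cancel the sign changes of its generating function
along the branch cut by linear factors. This device comes from the theory of
bell-shaped functions and sequences \cite{Simon,KW}, where it is used for
derivatives and iterated differences. What allows us to use it for $h_m$ is the
monotonicity (\ref{wronskian}) below.

From $(1-z)G'=\alpha(1-z)^\alpha$ we obtain
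\be
H(z)=\sum_mh_mz^m=G(z)^{n-1}K(z),\qquad K(z)=L(z)-M(z)(1-z)^\alpha .
\ee
In terms of $v=z-1$, the functions $L=a_0-a_1v$ and $M=b_0-b_1v$ have coefficients
\be
a_0=2+\alpha,\quad a_1=T-1-\alpha,\quad b_0=a_0+n\alpha,\quad b_1=a_1-n\alpha .
\ee
All four are positive, because $T\ge n+2$. Since $a_1b_0>a_0b_1$, the zero of $L$
precedes that of $M$.

On the upper side of the cut $z>1$ we have $G=1+v^\alpha e^{i\pi(1-\alpha)}$ and
$K=L+Mv^\alpha e^{i\pi(1-\alpha)}$. The argument of $G$ increases from $0$ to
$\pi(1-\alpha)$. The function $K$ does not vanish there, and
\be
\frac{d\arg K}{dv}=\frac{v^{\alpha-1}\sin\pi\alpha}{|K|^2}
\big[\alpha LM+v(a_1b_0-a_0b_1)\big]>0 .
\label{wronskian}
\ee
Positivity is clear when $LM\ge0$. Otherwise $L<0<M<b_0$, and
$v(a_1b_0-a_0b_1)=a_0M+b_0|L|>|LM|$. For $v>0$, $K$ is real only at the zero of
$M$, and as $v\to\infty$ its direction tends to $-e^{i\pi(1-\alpha)}$. Hence
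$\arg K$ increases from $0$ to $\pi+\pi(1-\alpha)$, and $\arg H$ increases
strictly from $0$ to $\pi[n(1-\alpha)+1]$.

It follows that $\IM H(x+i0)$ starts positive and changes sign at exactly
$J=n-\lfloor n\alpha\rfloor$ points $x_1,\dots,x_J>1$. Let
$Q(z)=\prod_i(1-z/x_i)$. The product $QH$ is analytic off the cut, continuous up
to either side of it, and $O(|z|^{n\alpha+1+J})$ at infinity. Since
$n\alpha+1+J<n+2$, we can wrap Cauchy's contour around the cut to obtain
\be
[z^m]\,Q(z)H(z)=\frac1\pi\int_1^\infty\frac{Q(x)\,\IM H(x+i0)}{x^{m+1}}\,dx>0
\qquad(m\ge n+2).
\ee
The coefficients with $m<n$ vanish, and the one with $m=n$ is $h_n>0$. Only the
coefficient with $m=n+1$ can be negative, so the coefficients of $QH$ change sign
at most twice.

Dividing by $1-z/x_i$ replaces a sequence $c_m$ by
$x_i^{-m}\sum_{l\le m}x_i^lc_l$. This cannot increase the number of sign changes
\cite{Karlin}, because a partial sum can acquire a new sign only through a term of
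that sign. Thus $h_m$ changes sign at most twice.

Two bumps would give $n<m_1<m_2<m_3<T$ with $h_{m_1}<0$, $h_{m_2}\ge0$ and
$h_{m_3}<0$. If $h_{m_2}>0$, these signs and $h_n>0$ make three sign changes, which
is impossible. If $h_{m_2}=0$, then $X_{m_2}<X_{m_2-1}$ by Eq.~(\ref{h}), and a
small decrease of $T$ makes $h_{m_2}$ positive without affecting the other three
signs. The count above holds for real $T$ with $b_1>0$, so this too is impossible.

The same count applies to $(1-z)G^n$. Its imaginary part changes sign $J-1$ times,
and after multiplication by the corresponding linear factors all coefficients with
$m\ge n+1$ are negative. Hence $X_m-X_{m-1}$ changes sign at most once, and $X_m$
is unimodal, a fact that also follows from Ref.~\cite{KW}.

We next compare $N$ with $N+1$. Let $Y_m=Z_{n+1,m}$ and
$r_m=(T-m-\alpha)/(T-m+1)$. For $m\le T-1$, the numbers $r_m$ lie in $(0,1)$ and
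decrease with $m$, and $h_m\ge0$ means $X_m\ge r_mX_{m-1}$. Suppose that this
holds for all $m\le m_0$, where $m_0\le T-1$. We claim that
\be
Y_m\ge r_mY_{m-1}\qquad\mbox{for all }m\le\min(m_0+1,T-1).
\label{induction}
\ee
This is trivial for $m\le n+1$. For $m=n+2$ it follows from
\be
\frac{Y_{n+2}}{Y_{n+1}}=\frac{(n+1)(1-\alpha)}2>\frac{n(1-\alpha)}2
=\frac{X_{n+1}}{X_n}\ge r_{n+1}>r_{n+2}.
\ee
With $\beta=(n+1)\alpha$, the identity $(1-z)(G^{n+1})'=\beta(G^n-G^{n+1})$ gives
the standard recursion $(m+1)Y_{m+1}=(m-\beta)Y_m+\beta X_m$. If
$n+2\le m\le m_0$ and $Y_m\ge r_mY_{m-1}$, then $m-1-\beta>0$ and
\be
\beta X_m\ge r_m\beta X_{m-1}=r_m\big[mY_m-(m-1-\beta)Y_{m-1}\big]
\ge\big[mr_m-(m-1-\beta)\big]Y_m .
\ee
Therefore $(m+1)Y_{m+1}\ge(1+mr_m)Y_m\ge(m+1)r_{m+1}Y_m$, which proves
Eq.~(\ref{induction}) by induction.

Taking $m_0=T-1$ shows that if there is no bump at $N$, there is none at $N+1$.
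Taking for $m_0+1$ the first index with $h_m<0$ shows that the peak, located at
$k=T-m_0$, moves down by at least one unit. Finally, by Eq.~(\ref{h}), a negative
$h_m$ with $m<T$ stays negative when $T$ increases. This proves (II), with
$N_c(T)$ the largest $N$ having a bump, and $N_c(T)=1$ if there is none.

\vskip 0.2cm
{\it Onset of the bump and lack of self-averaging.} The critical number of tables
is determined by the stable density.

\medskip\noindent
{\bf (III)} {\it As $T\to\infty$,
\be
N_c(T)=s_cT^\alpha+O(1),\qquad s_c=t_c^{-\alpha},\qquad
t_c=\min_{y>y_0}\tau(y),\qquad \tau(y)=y+(1+\alpha)\frac{p(y)}{|p'(y)|}.
\label{sc}
\ee}

\noindent
The function $\tau$ diverges as $y\downarrow y_0$ and as $y\to\infty$, so the
minimum is attained at some $y_c\in(y_0,t_c)$. Put $t=Tn^{-1/\alpha}$ and
$y=mn^{-1/\alpha}$, and let $n$ be large. For bounded $t$ and $y_0/2\le y\le t$,
Eqs.~(\ref{series}) and (\ref{h}) give
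\be
n^{1/\alpha}h_m=\Phi_t(y)+O(1/n),\qquad \Phi_t(y)=(t-y)p'(y)+(1+\alpha)p(y).
\label{Phi}
\ee
Equation~(\ref{series}) also shows that $X_m>X_{m-1}$ near $y=y_0/2$. By
unimodality $X_m\ge X_{m-1}$ for all smaller $y$, where no rise can therefore
occur.

For $y>y_0$ we have $\Phi_t(y)=[\tau(y)-t]\,|p'(y)|$. Suppose that
$t\le t_c-\epsilon$, with $0<\epsilon<1$. On the part of $[y_0/2,t]$ to the left
of $y_0$ or close to it, $\Phi_t\ge c$. On the remaining part,
$\Phi_t\ge\epsilon|p'|\ge c\epsilon$. So there is no bump if $t\le t_c-C/n$.
Conversely, for $t=t_c+\epsilon$ we have $\Phi_t(y_c)=-\epsilon|p'(y_c)|$, and
moving $y_c$ to the nearest lattice point changes this by $O(n^{-1/\alpha})$. So
there is a bump if $t\ge t_c+C/n$, values $t>t_c+1$ being covered by monotonicity
in $T$. Since $t^{-\alpha}=n/T^\alpha$, for large $n$ the bump is absent when
$n\ge s_cT^\alpha+C$ and present when $n\le s_cT^\alpha-C$. Together with (II),
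this proves (III).

For $\alpha=1/2$ we have $p'/p=(1-6y)/4y^2$, which gives $t_c=(3+2\sqrt2)/6$ and
$s_c=2\sqrt3-\sqrt6$. This agrees with the value $\varphi_c=4t_c=2+4\sqrt2/3$
found in Ref.~\cite{EMZ} for the limiting profile. For every $\alpha$, the
limiting profile $x^{-1-\alpha}q(x,s)$ also has at most one bump, since by
Eq.~(\ref{q}) two of them would already be visible at large finite $T$.

An enhanced tail and a true local maximum of $F$ have different thresholds. Since
$q(x,s)=p\big((1-x)s^{-1/\alpha}\big)/p(s^{-1/\alpha})$, the factor $q$ exceeds $1$
somewhere exactly when $s<y_0^{-\alpha}$, and $y_0^{-\alpha}>s_c$. In the window
$s_c<s<y_0^{-\alpha}$ the tail lies partly above the power law, while $F$ is
nonincreasing at large $T$.

Along a realization of the CRP, $N/T^\alpha$ converges almost surely to a variable
$S$ with density $\Gamma(\theta+1)s^{\theta/\alpha}g(s)/\Gamma(\theta/\alpha+1)$
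\cite{Pitman}. By (II) and (III), the distribution $F$ at the realized $N$ has
exactly one bump at all large times if $S<s_c$, and none if $S>s_c$. The first
case has probability
\be
\frac{\Gamma(\theta+1)}{\Gamma(\theta/\alpha+1)}
\int_0^{s_c}s^{\theta/\alpha}g(s)\,ds ,
\ee
which lies strictly between $0$ and $1$ for all admissible $\alpha$ and $\theta$.
Even the qualitative shape of the distribution is therefore not self-averaging.

In conclusion, the finite-size law of the CRP holds in a single explicit form for
every number of tables, with a uniform relative error. The anomalous bump is
unique at every size, and its onset is known to within a bounded number of tables.
We have kept $\alpha$ fixed and have not tracked how the constants depend on it.
Whether the one-bump property also holds at all sizes for zero-range processes
with exponent above two, where true condensation occurs, is not decided by our
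argument.

\end{document}
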